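\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}

\title[Hessian estimates by a three-point maximum principle]{Hessian estimates for Lagrangian mean curvature type equations by a three-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short pointwise proof of interior Hessian estimates for $\sum\arctan\lambda_i=\Theta(x,u,Du)$ at critical and supercritical phase. The equation is never differentiated, the phase need only be Lipschitz, and the bound has the optimal power of the gradient. Bhattacharya, Shankar, Wall, and Yepez state such an estimate for all $C^2$ phases in this range that are convex in the gradient. An explicit example shows that it is false in that generality. We assume instead that $\tan(\Theta-(n-1)\frac{\pi}{2})$ is convex in the gradient, and we prove that this condition is necessary for analytic phases.
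\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $D^2u$. We study the \textit{Lagrangian mean curvature type equation}
\begin{equation}\label{eq}
\sum_{i=1}^n\arctan\lambda_i=\Theta(x,u,Du).
\end{equation}
The left side is the phase of the Lagrangian graph $(x,Du(x))\subset\mathbb C^n$. In the induced metric $g$, this graph has mean curvature $J\nabla_g\Theta$ \cite{HL}. A constant $\Theta$ gives the \textit{special Lagrangian equation}. Taking $\Theta(x,z,p)$ to be
\begin{equation}\label{solitons}
s_1+s_2(x\cdot p-2z),\qquad \gamma_1+\gamma_2\cdot x+\gamma_3\cdot p,\qquad r_1+\tfrac{r_2}{2}(|x|^2+|p|^2)
\end{equation}
gives, in turn, the \textit{shrinkers} and \textit{expanders}, the \textit{translators}, and the \textit{rotators} of Lagrangian mean curvature flow. The phase $(n-2)\frac\pi2$ is called \textit{critical}.

The main theorem of Bhattacharya-Shankar-Wall-Yepez \cite[Theorem 1.1]{BSWY} concerns a smooth solution of \eqref{eq} on $B_R\subset\re^n$, $n\ge3$, with $|\Theta|\ge(n-2)\frac\pi2$. On $\Gamma_R=B_R\times u(B_R)\times Du(B_R)$, the phase is assumed to be $C^2$ and convex in $p$. Its first derivatives are bounded by $\nu_1$, and its second derivatives other than $\Theta_{pp}$ by $\nu_2$. The conclusion is
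\begin{equation}\label{claimed}
|D^2u(0)|\le C_1\exp\big[C_2\|Du\|_{L^\infty(B_R)}^{2n+3}/R^{2n+3}\big],\qquad C_i=C_i(n,\nu_1,\nu_2).
\end{equation}
Our aim is a simple proof of this estimate. \textit{We do not prove it under the hypotheses just listed, because under those hypotheses it is false} (Theorem \ref{counter}). We prove a stronger bound under a corrected convexity hypothesis (Theorem \ref{main}), and show that the corrected hypothesis is necessary for analytic phases (Theorem \ref{nec}).

\subsection*{Notation}
\begin{itemize}
\item[I.] $B_R$ is the open ball of radius $R$ about $0$, and $|D^2u|=\max_i|\lambda_i|$.
\item[II.] $P$ is a convex set containing $Du(B_R)$. Our only regularity assumption on the phase is that, on $B_R\times u(B_R)\times P$,
\begin{equation}\label{lip}
|\Theta(x,z,p)-\Theta(y,w,q)|\le\nu\,(|x-y|+|z-w|+|p-q|).
\end{equation}
\item[III.] For $x\in B_R$, we write $\Theta^x$ for the function $p\mapsto\Theta(x,u(x),p)$ on $P$.
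\end{itemize}

\begin{theorem}[Hessian Estimates]\label{main}
Let $n\ge2$, and let $u\in C^2(B_R)$ solve \eqref{eq} with $\Theta$ satisfying \eqref{lip}. Assume one of the following.
\begin{itemize}
\item[(a)] $\Theta$ does not depend on $p$, and $\Theta(x,u(x))\ge(n-2)\frac\pi2$ on $B_R$.
\item[(b)] For each $x$, either $\Theta^x\equiv(n-2)\frac\pi2$, or $(n-2)\frac\pi2<\Theta^x<n\frac\pi2$ and
\[
\tan\big(\Theta^x-(n-1)\tfrac\pi2\big)\ \text{ is convex on }P.
\]
\item[(c)] Each $\Theta^x$ is convex on $P$, and $u$ is convex. (The convexity of $u$ is automatic if $\Theta\ge(n-1)\frac\pi2$.)
\end{itemize}
Then, with $M=\|Du\|_{L^\infty(B_R)}/R$ and $\nu_R=\nu\max\{R,R^2\}$,
\begin{equation}\label{est}
|D^2u(0)|\le\exp\big[256\,n\,(1+\nu_R)\,M(1+M)\big].
\end{equation}
\end{theorem}

\begin{remark}
For $R\le1$, \eqref{est} gives \eqref{claimed} with the power $2$ in place of $2n+3$, and without $\nu_2$. Section \ref{sec-rem} shows that this power is optimal, and that for large $R$ the constants must depend on $R$. Negative phases are handled by passing to $-u$, whose phase is $-\Theta(x,-z,-p)$.
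\end{remark}

\begin{remark}
Condition (a) is a special case of (b). It covers the situation in which the phase of \cite{BSWY} is convex on all of $\re^n$ with values in $(-n\frac\pi2,n\frac\pi2)$, since a bounded convex function on $\re^n$ is constant. Condition (c) covers convex solutions for each phase in \eqref{solitons}, provided $r_2\ge0$.
\end{remark}

The next two results explain why (b) takes the place of convexity of $\Theta$.

\begin{theorem}[A Counterexample]\label{counter}
Let $n\ge3$. There is $R>0$ such that, for all small $\eps>0$, there is a smooth solution $u^\eps$ of \eqref{eq} on $B_R$ whose phase $\Theta_\eps(x,p)$ is convex in $p$ and lies in $((n-2)\frac\pi2,n\frac\pi2)$ on $\Gamma_R$, with
\[
\sup_\eps\big(\|u^\eps\|_{C^1(B_R)}+\|\Theta_\eps\|_{C^2(\Gamma_R)}\big)<\infty,\qquad u^\eps_{11}(0)=1/\eps .
\]
\end{theorem}

\begin{theorem}[Necessity]\label{nec}
Let $n\ge2$, and let $\Theta$ be real analytic near $(0,z_0,p_0)$ with values in $((n-2)\frac\pi2,n\frac\pi2)$. Put $T=\tan(\Theta-(n-1)\frac\pi2)$, and suppose that $D_p^2T(0,z_0,p_0)$ has a negative eigenvalue. Then on some fixed ball $B_R$, equation \eqref{eq} has smooth solutions that are uniformly bounded in $C^1$ and have $|D^2u(0)|$ arbitrarily large.
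\end{theorem}

\begin{remark}
We have $D_p^2T=(1+T^2)(\Theta_{pp}+2T\,\Theta_p\otimes\Theta_p)$. So convexity of $\Theta$ implies that of $T$ where $\Theta\ge(n-1)\frac\pi2$, but not below this value. In particular, Theorem \ref{nec} applies to the translator equation when $\gamma_3\ne0$ and $(n-2)\frac\pi2<\gamma_1<(n-1)\frac\pi2$. Thus \cite[Corollary 1.1]{BSWY} also fails for translators.
\end{remark}

For constant critical and supercritical phase, Hessian estimates are due to Warren-Yuan \cite{WaY1,WaY2} in dimension three and to Wang-Yuan \cite{WY} in general. These proofs combine a Jacobi inequality with the Michael-Simon mean value inequality. Shankar \cite{Sh} replaced the integral estimates by doubling and compactness. Phases $\Theta(x)$ with two derivatives were treated by Bhattacharya \cite{B}, Bhattacharya-Mooney-Shankar \cite{BMS}, and Lu \cite{Lu}. For Lipschitz $\Theta(x)$, Zhou \cite{Z} settled the supercritical case, and Ding \cite{D} reached the critical phase using geometric measure theory. Case (a) recovers Ding's estimate with an explicit constant.

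For phases depending on the gradient, Bhattacharya-Shankar \cite{BS} studied the regularity of convex solutions and gave singular examples with $\Theta$ not convex in $p$. Bhattacharya-Wall \cite{BW1} proved Hessian estimates for $|\Theta|\ge(n-1)\frac\pi2$, which is the precedent for case (c). The proof in \cite{BSWY} follows Wang-Yuan, starting from a Jacobi inequality quoted from \cite{BW2}. That inequality fails for the solutions in Theorem \ref{counter}; see Remark \ref{jacobi}.

Our proof uses the three-point maximum principle that Hung-Liu-Trudinger \cite{HLT} introduced for the $\sigma_2$ and Monge-Amp\`ere equations. The form of the test function, its logarithmic profile, and the idea of moving the three points separately are theirs. Localization at the middle point appears in \cite{3sum}. The part specific to \eqref{eq} is the comparison of phases. At a positive maximum, the second derivative along the segment is larger at the middle point than at the ends, and this gains an angle proportional to the length of the segment. Since the set of pairs $(\lambda,p)$ with $\sum\arctan\lambda_i\ge\Theta^x(p)$ is convex, nothing is lost in the other directions beyond Lipschitz errors. No Jacobi inequality, integral estimate, or compactness argument is needed.

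The examples also have precedents. For $n=2$, \eqref{eq} reads $\det(D^2u-TI)=1+T^2$, and convexity of $T$ is the weak form of the Ma-Trudinger-Wang condition \cite{MTW}. Theorems \ref{counter} and \ref{nec} are thus analogues of the Heinz-Lewy example (see \cite{Sc}) and of Loeper's necessity theorem \cite{Lo}. Building singular solutions by rotating a Cauchy-Kovalevskaya solution follows Nadirashvili-Vl\u{a}du\c{t} \cite{NV} and Wang-Yuan \cite{WY2}.

\subsection*{Organization}
Section \ref{sec-prel} contains three elementary lemmas, and Section \ref{sec-hess} proves Theorem \ref{main}. Section \ref{sec-ex}, which can be read independently, contains the examples.

\section{Preliminaries}\label{sec-prel}

Write $f(\lambda)=\sum_i\arctan\lambda_i$, and let $F(S)$ be the value of $f$ at the eigenvalues of a symmetric matrix $S$. The function $F$ is increasing, and $F(S-tI)\ge F(S)-nt$ for $t\ge0$.

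\subsection{Convexity}
The following facts go back to Yuan \cite{Y} and Takahashi \cite{T}. We include a proof.

\begin{lemma}\label{conc}
The set $\Omega_n=\{\lambda\in\re^n:f(\lambda)>(n-2)\frac\pi2\}$ is convex, and $G_n=\tan(f-(n-1)\frac\pi2)$ is concave on it.
\end{lemma}

\begin{proof}
With $\arccot=\frac\pi2-\arctan$, we have $\Omega_n=\{\sum\arccot\lambda_i<\pi\}$ and $G_n=\cot\sum\arccot\lambda_i$. We use induction, starting from $\Omega_1=\re$ and $G_1=\lambda_1$. For $\lambda'\in\Omega_{n-1}$, the function $w=G_{n-1}(\lambda')+\lambda_n$ is concave. Monotonicity of the cotangent and its addition formula give
\[
\Omega_n=\{(\lambda',\lambda_n):\lambda'\in\Omega_{n-1},\ w>0\},\qquad G_n=\lambda_n-\frac{1+\lambda_n^2}{w}.
\]
Both claims follow, since $(1+t^2)/w$ is convex in $(t,w)$ and decreasing in $w$ for $w>0$.
\end{proof}

In the setting of Theorem \ref{main}, let $\Lambda=\re^n$ in cases (a) and (b), and $\Lambda=[0,\infty)^n$ in case (c). Put
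\[
K_x=\{(\lambda,p)\in\Lambda\times P:\ f(\lambda)\ge\Theta^x(p)\}.
\]

\begin{lemma}\label{K}
For every $x\in B_R$ the set $K_x$ is convex, and in every orthonormal basis
\begin{equation}\label{diag}
\sum_{i=1}^n\arctan u_{ii}(x)\ge\Theta^x(Du(x)).
\end{equation}
\end{lemma}

\begin{proof}
In case (b), which includes (a), $K_x$ is either $\overline{\Omega}_n\times P$ or
\[
\{(\lambda,p)\in\Omega_n\times P:\ G_n(\lambda)\ge\tan(\Theta^x(p)-(n-1)\tfrac\pi2)\}.
\]
Both sets are convex by Lemma \ref{conc}. In case (c), $K_x$ is convex because $\arctan$ is concave on $[0,\infty)$.

Next, $u_{ii}=\sum_jO_{ij}^2\lambda_j$ with $O$ orthogonal. The matrix $(O_{ij}^2)$ is doubly stochastic, so by Birkhoff's theorem it is a convex combination of permutation matrices. Every permutation of the eigenvalues, paired with $Du(x)$, lies in $K_x$. Convexity now gives \eqref{diag}.
\end{proof}

\subsection{The profile}
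Given $M>0$ and $N\ge1$, set
\begin{equation}\label{omega}
A=e^{16NM},\qquad r_0=\frac{1-A^{-1}}{4N}<\frac14,\qquad \omega(r)=\frac{\log(1+4NAr)}{4N}.
\end{equation}
Then $\omega$ is increasing and concave, $\omega(0)=0$, $\omega'(0)=A$, and $\omega(r_0)=4M$.

\begin{lemma}\label{gap}
For $0<r\le r_0$, we have $\arctan\dfrac{\omega(r)}r-\arctan\omega'(r)\ge Nr$.
\end{lemma}

\begin{proof}
The left side equals $\arctan(1/\omega')-\arctan(r/\omega)$. We have $1/\omega'=A^{-1}+4Nr\le1$, while $\log(1+t)\ge 2t/(2+t)$ gives $r/\omega\le A^{-1}+2Nr$. Finally, $\arctan'\ge\frac12$ on $[0,1]$.
\end{proof}

\section{Proof of the Hessian Estimates}\label{sec-hess}

\begin{proof}[Proof of Theorem \ref{main}]
The function $u(Rx)/R^2$ has phase $\Theta(Rx,R^2z,Rp)$, which satisfies the same hypotheses with $\nu_R$ in place of $\nu$. So we may take $R=1$, and also $0<M<\infty$. By \eqref{lip},
\begin{equation}\label{lip2}
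|\Theta^x(p)-\Theta^y(q)|\le\nu(1+M)|x-y|+\nu|p-q|.
\end{equation}
Define $\omega$ by \eqref{omega} with
\[
N=1+16nM+\nu(1+3M).
\]

\smallskip\noindent\textit{Step 1. The test function.}
For $|x|\le\frac12$, $|e|=1$, and $a,b\ge0$ with $r=a+b\le r_0$, let
\[
\Phi(x,e,a,b)=\frac{b\,u(x+ae)+a\,u(x-be)}{r}-u(x)-\frac{ab}{2r}\big(\omega(r)+16M|x|^2\big),
\]
with $\Phi=0$ when $r=0$. This is a continuous function on a compact set.

It suffices to prove $\Phi\le0$. Indeed, taking $x=0$ and $a=b\to0$ then gives $u_{ee}(0)\le\omega'(0)=A$ for every $e$. Order the eigenvalues as $\lambda_1\ge\dots\ge\lambda_n$. In cases (a) and (b), $\arctan\lambda_1+\arctan\lambda_n\ge\Theta-(n-2)\frac\pi2\ge0$, and in case (c), $\lambda_n\ge0$. Hence $|D^2u(0)|=\lambda_1\le e^{16NM}$. This implies \eqref{est}, as $N\le16n(1+\nu)(1+M)$.

Suppose instead that $m=\max\Phi>0$. Since $|Du|\le M$,
\[
\Phi\le\frac{ab}{2r}\big(4M-\omega(r)-16M|x|^2\big).
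\]
So at a maximum point $a,b>0$, $r<r_0$, and $|x|<\frac12$. Fix such a point, and write
\[
x^+=x+ae,\qquad x^-=x-be,\qquad \overline{q}=\frac{b\,q(x^+)+a\,q(x^-)}r
\]
for any function $q$. Choose an orthonormal basis with $e_1=e$ in which the block $(\overline{u_{ij}})_{i,j\ge2}$ is diagonal. Differentiating $\Phi$ in $e$ and in $x$ gives
\begin{gather}
u_i(x^+)=u_i(x^-)\quad\text{for }i\ge2,\label{rot}\\
\big|\overline{Du}-Du(x)\big|=16M\frac{ab}r|x|\le2Mr.\label{trans}
\end{gather}

\smallskip\noindent\textit{Step 2. The endpoints.}
Vary $a$ alone. The function $(a+b)(\Phi-m)$ is nonpositive and vanishes at our point. Up to an affine function of $a$, it equals $b\,u(x+ae)-\frac{ab}2\omega(a+b)$. Its second derivative is nonpositive, so $u_{11}(x^+)\le\omega'(r)+\frac a2\omega''(r)$. The same argument applies to $b$. Since $\omega''<0$,
\begin{equation}\label{ends}
u_{11}(x^\pm)\le\omega'(r).
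\end{equation}

\smallskip\noindent\textit{Step 3. The middle point.}
For small $\xi=\xi_1e_1+\xi'$ with $\xi'\perp e_1$, replace $(x,a,b)$ by $(x+\xi,a-\xi_1,b+\xi_1)$. Then $r$ is unchanged, and $\Phi$ becomes
\begin{multline*}
\frac{(b+\xi_1)\,u(x^++\xi')+(a-\xi_1)\,u(x^-+\xi')}r-u(x+\xi)\\
-\frac{(a-\xi_1)(b+\xi_1)}{2r}\big(\omega(r)+16M|x+\xi|^2\big).
\end{multline*}
The quadratic part in $\xi$ is nonpositive. Its mixed term $r^{-1}\xi_1(Du(x^+)-Du(x^-))\cdot\xi'$ vanishes by \eqref{rot}. Therefore
\[
D^2u(x)\xi\cdot\xi\ \ge\ \frac{\omega(r)}r\xi_1^2+\sum_{i\ge2}\overline{u_{ii}}\,\xi_i^2-\frac{16M}rQ,
\]
where
\[
Q=ab|\xi|^2+2(a-b)\xi_1\,(x\cdot\xi)-|x|^2\xi_1^2\le\big(ab+(a-b)^2\big)|\xi|^2\le r^2|\xi|^2 .
\]
Thus $D^2u(x)\ge\diag(\omega(r)/r,\overline{u_{22}},\dots,\overline{u_{nn}})-16MrI$. Applying $F$ and using the equation at $x$, we obtain
\begin{equation}\label{lower}
\Theta^x(Du(x))\ge\arctan\frac{\omega(r)}r+\sum_{i\ge2}\arctan\overline{u_{ii}}-16nMr.
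\end{equation}

\smallskip\noindent\textit{Step 4. Comparing the phases.}
Define $\kappa>0$ by
\[
\arctan\kappa=\arctan\omega'(r)+\nu(1+M)r.
\]
This is possible because the right side is less than $\frac\pi2$ by Lemma \ref{gap}. By \eqref{ends}, \eqref{diag} at $x^\pm$, and \eqref{lip2},
\begin{align*}
\arctan\kappa+\sum_{i\ge2}\arctan u_{ii}(x^\pm)&\ge\Theta^{x^\pm}(Du(x^\pm))+\nu(1+M)r\\
&\ge\Theta^x(Du(x^\pm)).
\end{align*}
So both points $\big((\kappa,u_{22}(x^\pm),\dots,u_{nn}(x^\pm)),Du(x^\pm)\big)$ lie in the convex set $K_x$. Their average with weights $b/r$ and $a/r$ lies there too. With \eqref{trans}, this gives
\begin{equation}\label{upper}
\arctan\kappa+\sum_{i\ge2}\arctan\overline{u_{ii}}\ge\Theta^x\big(\overline{Du}\big)\ge\Theta^x(Du(x))-2\nu Mr.
\end{equation}
Adding \eqref{lower} and \eqref{upper}, we find
\[
\arctan\frac{\omega(r)}r-\arctan\omega'(r)\le\big(16nM+\nu(1+3M)\big)r=(N-1)r.
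\]
This contradicts Lemma \ref{gap}. Hence $\Phi\le0$.
\end{proof}

\section{Solutions with Large Hessian}\label{sec-ex}

\subsection{Convexity of the phase is not enough}

\begin{proof}[Proof of Theorem \ref{counter}]
For $\eps>0$, define a smooth function $s=s(x)$ on $\re^n$ by
\[
\eps s+\frac{s^3}{24}=x_1-\frac{x_2^2}2 .
\]
Put $\sigma=\eps+s^2/8$, so that $\partial_1s=1/\sigma$ and $\partial_2s=-x_2/\sigma$. Let
\[
u=u^\eps=\frac{\eps s^2}2+\frac{s^4}{32}-\frac{x_2^2}2+n\sum_{j\ge3}x_j^2 .
\]
Then $u_1=s$ and $u_2=-(1+s)x_2$. The Hessian is the direct sum of $2nI_{n-2}$ and
\[
S=\frac1\sigma\begin{pmatrix}1&-x_2\\-x_2&x_2^2-\sigma(1+s)\end{pmatrix}.
\]
In particular $u_{11}(0)=1/\eps$. The number $F(S)\in(-\pi,\pi)$ is an argument of
\[
\sigma\det(I+iS)=(1+s+\sigma)+i\big(1+x_2^2-\sigma(1+s)\big).
\]
For $|s|<1$ the real part is positive, and so
\[
F(S)=h(\eps,x_2,s):=\arctan\frac{1+x_2^2-(\eps+s^2/8)(1+s)}{1+s+\eps+s^2/8}.
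\]
As a function of three independent variables, $h$ is analytic near the origin, and
\[
h(0,0,s)=\frac\pi2-\arctan\frac{s^2}8-\arctan(1+s)=\frac\pi4-\frac s2+\frac{s^2}8+O(s^3).
\]
Hence there is $\rho\in(0,\frac14)$ such that $h$ is smooth, $h>\frac12$, and $h_{ss}>0$ on $[-\rho,\rho]^3$.

Take $R=\rho^3/48$ and $0<\eps\le\rho$. On $B_R$ we have $|s|^3\le24|x_1-x_2^2/2|\le\rho^3$. So $|u_1|\le\rho$, and $u$ is bounded in $C^1(B_R)$ independently of $\eps$. It solves \eqref{eq} with
\[
\Theta_\eps(x,p)=h(\eps,x_2,p_1)+(n-2)\arctan(2n).
\]
On the set $\{|x_2|\le\rho,\ |p_1|\le\rho\}$, which contains $\Gamma_R$, this phase is convex in $p$, and its $C^2$ norm is bounded independently of $\eps$. It lies in $((n-2)\frac\pi2,(n-1)\frac\pi2)$, because $\frac12<h<\frac\pi2$ and $(n-2)\arccot(2n)<\frac12$.
\end{proof}

\begin{remark}\label{jacobi}
The example locates the step that fails in \cite{BSWY}. Let $\beta=\log\sqrt{1+\lambda_{\max}^2}$. In the coordinates $(s,x_2,\dots,x_n)$, the induced metric is smooth and nondegenerate up to $\eps=0$, with $g^{ss}(0)=1/(1+\eps^2)$. The matrix $\sigma D^2u$ is smooth in $(\eps,s,x_2)$ and equals $\diag(1,0,\dots,0)$ at the origin. So $\sigma\lambda_{\max}$ and $\beta+\log\sigma$ are smooth there. It follows that
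\[
\Delta_g\beta(0)=-\Delta_g\log\sigma(0)+O(1)=-\frac1{4\eps}+O(1).
\]
The Jacobi inequality \cite[Lemma 2.2]{BSWY} would bound this from below independently of $\eps$.
\end{remark}

\subsection{Condition (b) is necessary}

\begin{proof}[Proof of Theorem \ref{nec}]
After subtracting an affine function from $u$ and rotating, we may assume that $z_0=0$, $p_0=0$, and $T_{p_1p_1}(0)<0$. Write $x'=(x_2,\dots,x_n)$ and $x''=(x_2,\dots,x_{n-1})$.

Given $v(s,x')$ with $v_{ss}>0$, define its partial Legendre transform $u$ by
\[
x_1=v_s,\qquad u=sv_s-v.
\]
Then $Du=(s,-D_{x'}v)$ and $u_{11}=1/v_{ss}$. Taking Jacobians in the identity $x+iDu=(i(s-iv_s),\,x'-iD_{x'}v)$ gives $v_{ss}\det(I+iD^2u)=i\det(I-iD^2v)$. Thus $F(D^2u)=\frac\pi2-F(D^2v)$ modulo $2\pi$. Both sides depend continuously on the matrix $D^2v$ in the half-space $v_{ss}>0$, and they agree when it is diagonal. So they are equal, and \eqref{eq} becomes
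\begin{equation}\label{dual}
F(D^2v)=\frac\pi2-\Theta\big((v_s,x'),\ sv_s-v,\ (s,-D_{x'}v)\big).
\end{equation}
This equation is analytic whatever the sign of $v_{ss}$. On $\{x_n=0\}$ we prescribe
\[
v=\frac{\eps s^2}2+\frac{\eta s^4}{12}+\frac{\eta s^2-k}2|x''|^2,\qquad v_n=0.
\]
These data make $D^2v$ diagonal along the $s$-axis, where \eqref{dual} reads
\begin{multline}\label{axis}
\arctan v_{nn}=\frac\pi2+(n-2)\arctan(k-\eta s^2)-\arctan(\eps+\eta s^2)\\
-\Theta\Big(\big(\eps s+\tfrac{\eta s^3}3\big)e_1,\ \tfrac{\eps s^2}2+\tfrac{\eta s^4}4,\ se_1\Big).
\end{multline}
For $\eps=0$, as $\eta\to0$ and $k\to\infty$, the right side tends to $-\arctan T(0,0,se_1)$ in $C^2$ near $s=0$. We may therefore fix $k,\eta>0$ so that, for $\eps=0$, \eqref{axis} determines $v_{nn}$ near $s=0$ and gives $\partial_s^2v_{nn}(0)>0$.

Since $\partial F/\partial v_{nn}>0$, equation \eqref{dual} can be solved analytically for $v_{nn}$ near the resulting $2$-jet at the origin. Treat $\eps$ as an extra tangential variable. The Cauchy-Kovalevskaya theorem then gives a solution with the prescribed data, analytic in $(s,x',\eps)$ near $0$. Choose $\rho>0$ so that it is defined and satisfies $v_{ssnn}>0$ for $|s|,|x'|,|\eps|\le\rho$. On $\{x_n=0\}$ we have $v_{ss}=\eps+\eta(s^2+|x''|^2)$ and $v_{ssn}=0$. Taylor's formula in $x_n$ yields
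\[
v_{ss}\ge\eps\qquad\text{for }|s|,|x'|,|\eps|\le\rho .
\]
For $0\le\eps\le\rho$ we also have $\pm v_s(\pm\rho,0)\ge\eta\rho^3/3$. So there is $R\in(0,\rho)$, independent of $\eps$, with $\pm v_s(\pm\rho,x')>R$ for $|x'|<R$. When $0<\eps\le\rho$, the transform $u$ is therefore a smooth solution of \eqref{eq} on all of $B_R$. It is bounded in $C^1$ independently of $\eps$, and $u_{11}(0)=1/\eps$.
\end{proof}

This also accounts for the dichotomy in (b). Suppose that an analytic $\Theta(0,z_0,\cdot)$, with values in $[(n-2)\frac\pi2,n\frac\pi2)$, is critical at some but not all points of an open convex set. Then $T$ is finite on some bounded open segment and tends to $-\infty$ at one end. It cannot be convex there, so Theorem \ref{nec} applies.

\subsection{Remarks on the form of the estimate}\label{sec-rem}
Consider $u=w(x_1)+\frac n2|x'|^2$ with $w''>0$. Its phase is $\arctan w''+c_n$, where $c_n=(n-1)\arctan n>(n-2)\frac\pi2$.

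\smallskip\noindent\textit{The power of $M$ is optimal.}
Let $w''=1/w$, with $w(0)=\eps<\frac12$ and $w'(0)=0$. Then $u$ solves \eqref{eq} on $B_1$ with the fixed phase $\Theta=\arccot(z-\frac n2|x'|^2)+c_n$, which satisfies (a) and has bounded derivatives of each order. Let $\mu=\max_{[-1,1]}|w'|$. From $(w')^2=2\log(w/\eps)$ and $w\le1+\mu$ we get $\mu^2\le2\log(1/\eps)+2\mu$. Hence $M^2\le C(n)\log(1/\eps)$, while $u_{11}(0)=1/\eps$. So no bound $C\exp(CM^q)$ with $q<2$ can hold.

\smallskip\noindent\textit{The constants must depend on a large radius.}
Let $w''=1/(\eps+x_1^2)$ with $w'(0)=0$, and take $R=\eps^{-1/2}$. The phase $\arccot(\eps+x_1^2)+c_n$ is bounded in $C^2(\re^n)$ uniformly for $0<\eps<1$, and $M\le\frac\pi2+n$. Yet $u_{11}(0)=R^2$.

\end{document}
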